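# An energy-independent bound on chaos in Fermi–Pasta–Ulam chains with long range interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Fermi–Pasta–Ulam-β ring with nearest neighbor springs of stiffness $J$ and quartic interactions decaying as $1/r^{\alpha}$, $0\le\alpha<1$. Simulations of this model have been fitted by a maximal Lyapunov exponent $\lambda$ that decays as a power of the size $N$ and grows as a power of the energy. We prove that at thermal equilibrium and high temperature $T$,
$$\lambda\le C\big(\sqrt J+(\beta T)^{1/4}N^{-\kappa}\big),\qquad \kappa=(1-\alpha)/80,$$
outside a set of superpolynomially small probability. In the thermodynamic limit the bound $C\sqrt J$ holds at every temperature, with $C$ depending only on $\alpha$. Thus no power-law growth with the energy survives that limit. When the harmonic forces are long ranged too, $\lambda$ vanishes as a power of $N$. We also prove that finite-time exponents, on slowly growing time windows, are exactly of order $\sqrt J$.

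## 1 Introduction

Long range forces often weaken the chaos of a Hamiltonian lattice. For planar rotators, the decay of the maximal Lyapunov exponent $\lambda$ with the number of particles was observed in [2, 3] and explained by geometric and stochastic approximations in [4, 5]. Similar behavior was then found in the Fermi–Pasta–Ulam-β (FPU-β) chain [6].

Christodoulidi, Bountis and Drossos [1] integrated the variational equations of the chain with nearest neighbor harmonic forces and long range quartic ones. They reported $\lambda\sim N^{-\kappa(\alpha)}$ for $\alpha<1$ and asked what happens in the thermodynamic limit. They also fitted $\lambda\propto\varepsilon^{0.135}$ in the specific energy $\varepsilon$, and conjectured power-law growth for every $\alpha$.

Later simulations refined this picture. In [7], $\lambda$ appears to level off with $N$ when nearest neighbor springs are present, and the fitted energy law for $\alpha=0$ is $\varepsilon^{0.05}$. Without these springs the decay continues [8]. For a related quartic mean field model it has been followed up to $N=2^{20}$ and supported by a Vlasov argument [9]. All these conclusions are numerical or heuristic. General bounds through the norm of the Hessian, such as that of [10], grow with the energy in this model and give no decay in $N$.

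Here we prove bounds for the deterministic dynamics, with the limit $t\to\infty$ taken at finite $N$. The proof has two parts.

1. Near equilibrium, each particle obeys the equation of a weakly forced $\phi^4$ lattice. Perturbations of that lattice grow at a rate $O(\sqrt J)$, however large the amplitudes are. Square root scaling in the coupling was observed numerically for weakly coupled oscillators in [11]. Our estimate is a propagation bound of the kind studied in [12], and it uses the corrector that Hairer and Mattingly [13] introduced for the neighbors of a breather.
2. The variational equations also contain a collective term which is not small. We show that it cannot raise the order of the growth rate, because a strong collective response would contradict the invariance of the Gibbs measure.

Section 2 presents the model, the results and the equilibrium estimates. Section 3 treats the tangent dynamics, with the local part in Subsection 3.1 and the collective part in Subsection 3.2. Section 4 applies these estimates to the infinite-time and finite-time exponents. Section 5 gives the conclusions and the questions left open.

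## 2 The FPU-β ring with long range interactions

### 2.1 The model and the results

Let $r_{ij}$ be the distance on the ring $\mathbb Z/N\mathbb Z$, and let $0\le\alpha<1$. Put $w_{ii}=0$ and $w_{ij}=r_{ij}^{-\alpha}/\tilde N$ for $i\ne j$, where $\tilde N$ makes the rows of $W=(w_{ij})$ sum to one. We consider $H=\frac12\sum_ip_i^2+V(x)$ with
$$V(x)=\frac J2\sum_i(x_{i+1}-x_i)^2+\sum_{i,j}w_{ij}\Big[\frac b4(x_i-x_j)^2+\frac\beta8(x_i-x_j)^4\Big],\tag{1}$$
where $\beta>0$ and $J,b\ge0$. The choice $J=1$, $b=0$ is the periodic version of the chain simulated in [1]. The choice $J=0$, $b=1$ is the two-range model of [1] with equal exponents. The normalization used there differs by a factor $1+O(1/N)$.

The flow $\Phi_t$ acts on $\Gamma=\{z=(x,p):\sum x_i=\sum p_i=0\}$ and preserves the Gibbs measure $\mu\propto e^{-H/T}dz$. Let $U(t,s)$ be the $2N\times2N$ fundamental matrix of the variational equations along an orbit. Define
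$$\lambda(t)=\frac1t\log\|U(t,0)\|_2,\qquad\lambda=\lim_{t\to\infty}\lambda(t).$$
The limit exists almost everywhere by Kingman's subadditive ergodic theorem. We do not assume ergodicity. Finally, set
$$\omega=\max\{J^{1/2},b^{1/2},(\beta T)^{1/4}\},\qquad\theta=\beta T/\omega^4\in(0,1],\qquad\kappa=(1-\alpha)/80 .$$

**Theorem 1.** *There is $C=C(\alpha)$ such that, for every $k$ and all $N\ge N_0$,*
$$\mu\big\{\lambda>C(\sqrt J+\omega N^{-\kappa})\big\}\le N^{-k}.$$
*Here $N_0$ depends only on $\alpha$, $k$ and a lower bound for $\theta$.*

In the range $\beta T\ge\max(J,b)^2$ we have $\theta=1$, so $N_0$ is independent of the temperature. The same bound holds when the energy is prescribed.

**Corollary 2.** *Let $\beta\varepsilon\ge\max(J,b)^2$ and $N\ge N_0(\alpha,k)$. Then*
$$\lambda\le C(\alpha)\big(\sqrt J+(\beta\varepsilon)^{1/4}N^{-\kappa}\big)$$
*on all but a fraction $N^{-k}$ of the volume of $\{z\in\Gamma:H\le N\varepsilon\}$.*

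At finite times there is a matching lower bound.

**Theorem 3.** *Fix $J,b,\beta,T$. Let $N\to\infty$ through even values, with $t_N/\log\log N\to\infty$ and $t_N/\sqrt{\log N}\to0$. If $J>0$, then*
$$\mu\big\{c\sqrt J\le\lambda(t_N)\le C\sqrt J\big\}\to1,$$
*with $c,C>0$ depending only on $\alpha$. If $J=0$, then $\lambda(t_N)\to0$ in probability.*

### 2.2 Equilibrium estimates

Measure time in units of $1/\omega$ and displacements in units of $\omega/\sqrt\beta$. This reduces the problem to
$$\beta=1,\qquad T=\theta,\qquad\max(J,b,T)=1,$$
which we assume from now on.

We use the following conventions.

- Constants $c,C$ depend only on $\alpha$. A subscript $\theta$ allows dependence on a lower bound for $\theta$.
- $N$ is large and $L=\log N$. The notation $X\lesssim Y$ means $X\le L^CY$.
- An event is *negligible* if its probability is $O(N^{-k})$ for every $k$, uniformly in the parameters for $\theta$ bounded below.
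- Unlabelled norms are the maximum norm and its operator norm.

Since $\tilde N\asymp N^{1-\alpha}$,
$$c/N\le w_{ij}\le CN^{\alpha-1}r_{ij}^{-\alpha}\quad(i\ne j),\qquad\sum_jw_{ij}^2\le CN^{\alpha-1}.\tag{2}$$
Symmetry gives $\mathbb Ex_i=\mathbb Ex_i^3=0$. Put
$$m=\mathbb Ex_i^2,\qquad a=2J+b+3m .$$

Fix a sequence $\rho=\rho_N$ with
$$\rho\le N^\kappa,\qquad\log\rho/\log L\to\infty .\tag{3}$$
Let $B=\lceil\rho^{3/(1-\alpha)}\rceil$. Divide the ring into arcs $I_1,\dots,I_B$ with lengths between $N/(2B)$ and $2N/B$.

Call $z$ *regular* if $|z|\le L$ and
$$\Big|\sum_j\gamma_j(x_j^n-\mathbb Ex_j^n)\Big|\le L^4|\gamma|_2,\qquad n=1,2,3,\tag{4}$$
whenever $\gamma$ is a row of $W$ or the uniform probability vector on one of the arcs. Let $\mathcal G$ be the set of $z$ such that $\Phi_tz$ is regular for all $|t|\le N$.

**Lemma 4.** *We have $\mathbb Ex_i^4\le C$ and $c\le a\le C$. The complement of $\mathcal G$ is negligible.*

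*Proof.* Integration by parts gives $(N-1)T=\mathbb E[x\cdot\nabla V]\ge2\mathbb EV$. By (2) and Jensen's inequality, $V\ge c\sum x_i^4$ on $\Gamma$. Hence $\mathbb Ex_i^4\le C$.

The projection of $[0,1]^{N-1}\times\{0\}$ onto $\{\sum x_i=0\}$ has volume $N^{-1/2}$, and $V\le CN$ on it. The ball $\{|x|_2^2<\delta N\}$ has volume at most $(C\delta)^{(N-1)/2}$. Consequently
$$\mu\{|x|_2^2\ge c_\theta N\}\ge3/4\tag{5}$$
for a suitable $c_\theta>0$. If $T=1$, this gives $m\ge c$. Otherwise $J=1$ or $b=1$. In both cases $a\ge c$.

We next derive concentration from convexity, by the method of [14, 15]. For real $u,u'$,
$$u^4+u'^4-2\Big(\frac{u+u'}2\Big)^4\ge\frac14u^2(u-u')^2 .$$
For vectors $x,d$ of zero sum,
$$\sum_{i,j}(x_i-x_j)^2(d_i-d_j)^2=2N\sum_ix_i^2d_i^2+2|x|_2^2|d|_2^2+4(x\cdot d)^2 .$$
Together with (2) and the convexity of the quadratic terms, these give
$$V(x)+V(x')-2V\Big(\frac{x+x'}2\Big)\ge\frac cN|x|_2^2\,|x-x'|_2^2 .$$

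Let $S\subset\{|x|_2^2\ge c_\theta N\}$, and let $S'$ lie at Euclidean distance at least $r$ from $S$. The Prékopa–Leindler inequality, applied to $e^{-V/T}1_S$ and $e^{-V/T}1_{S'}$, yields $\mu(S)\mu(S')\le e^{-c'_\theta r^2}$. In view of (5), every function $\varphi(x)$ with Euclidean Lipschitz constant one satisfies
$$\mu\{|\varphi-\operatorname{median}\varphi|\ge r\}\le8e^{-c'_\theta r^2}.$$

The momenta are Gaussian, so it follows that $\{|z|>L/2\}$ is negligible. In (4), truncate each $x_j$ at $\pm L$. The resulting sum has Lipschitz constant at most $3L^2|\gamma|_2$. The truncation changes its mean by $O(N^{-k})$ for every $k$, while $|\gamma|_2\ge N^{-1/2}$. Thus (4) holds, even with half its right side, outside a negligible event.

By invariance of $\mu$, these stronger bounds hold simultaneously on a grid of mesh $N^{-5}$ in $[-N,N]$, outside a negligible event. On such an orbit $H\le CNL^4$, so all the quantities involved have time derivatives at most $N^3$. This gives regularity between the grid points. ∎

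## 3 Long range systems and their tangent dynamics

Expanding the cubic force gives the exact equation
$$\ddot x_i=-x_i^3-ax_i+J(x_{i-1}+x_{i+1})+f_i(t),\tag{6}$$
where, with powers of $x$ taken componentwise,
$$f_i=(b+3x_i^2)(Wx)_i-3x_i\big((Wx^2)_i-m\big)+(Wx^3)_i .$$
For a tangent vector $\zeta=(\xi,\pi)$, with $\pi=\dot\xi$, the variational equations are
$$\ddot\xi_i=-(3x_i^2+a)\xi_i+J(\xi_{i-1}+\xi_{i+1})+d_i\xi_i+\sum_jw_{ij}\big(b+3(x_i-x_j)^2\big)\xi_j,\tag{7}$$
where $d_i=6x_i(Wx)_i-3((Wx^2)_i-m)$. At regular points, (2) and (4) give
$$|f_i|+|d_i|\lesssim N^{-(1-\alpha)/2}.\tag{8}$$

Let $U_0(t,s)$ be the fundamental matrix of (7) with its last two terms deleted. It is the derivative of the flow of (6) when $f$ is regarded as a prescribed function of time.

### 3.1 The local part

For a single oscillator $z=(x,p)$, define
$$h=\tfrac12p^2+\tfrac12ax^2+\tfrac14x^4,\qquad A(z)=(1+h)^{1/4}.$$
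Consider positive weights with $\varpi_{i\pm1}\le2\varpi_i$, and write $|\zeta|_\varpi=\max_i\varpi_i|\zeta_i|$.

**Lemma 5.** *Let $0<\eta\le2$ and $J\le\eta^2$, and let the $f_i$ be continuous with $|f_i|\le\eta^2$. Every solution of (6) satisfies*
$$A(z_i(t))\le Ce^{C\eta|t-s|}A(z_i(s)),$$
$$|U_0(t,s)\zeta|_\varpi\le\frac C\eta\,\max_iA(z_i(s))^2\;e^{C\eta|t-s|}\,|\zeta|_\varpi .$$

*Proof.* **Step 1: one oscillator.** Let $X=(p,-x^3-ax)$, with flow $\phi_t$. Its period is
$$P=\int_0^{2\pi}\Big(a+\tfrac12r^2(1+\sin^2\psi)\Big)^{-1/2}d\psi,\qquad r^2=\sqrt{a^2+4h}-a,$$
which is smooth on the whole plane. Put $\nu=1/P$ and $Y=PX$. The flow $R_\vartheta$ of $Y$ has period one. Define
$$n_z(\zeta)^2=\frac{\xi^2}{A^2}+\frac{\pi^2}{A^4},\qquad q_z(\zeta)=\int_0^1n_{R_\vartheta z}(DR_\vartheta\zeta)^2\,d\vartheta,\qquad G(z)=-\frac12\int_0^{P/2}x(\phi_tz)\,dt .$$
The metric $q$ is invariant under $R_\vartheta$. Since $\phi_{P/2}z=-z$, we also have $dG\cdot X=x$.

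With multilinear forms measured in the norm $n_z$,
$$\begin{gathered}q\asymp n^2,\qquad|D_zq|+n(Y)+|G|+|dG|+|D^2G|\le C,\\ |dA|+|D^2A|\le CA,\qquad|d\nu\cdot\zeta|\le C|dA\cdot\zeta|.\end{gathered}\tag{9}$$
For $h\le1$ these bounds follow from smoothness and compactness. Near a point with $h\ge1$ and $A=A_0$, substitute $x=A_0x'$, $p=A_0^2p'$, $t=t'/A_0$. This gives the same oscillator with parameter $a/A_0^2\in[0,C]$ and energy in $[1/2,1]$. These orbits form a compact family without equilibria, and (9) follows again.

Along the variational flow of $X=\nu Y$, the quantity $dA\cdot\zeta$ is conserved. Invariance of $q$ gives
$$\frac d{dt}q(\zeta)=2(d\nu\cdot\zeta)\,q(\zeta,Y).\tag{10}$$

**Step 2: removing fast neighbors.** Fix a time $s$ and a large constant $K$. Let $F(i)$ be the set of neighbors $j$ of $i$ with $A(z_j(s))\ge KA(z_i(s))$. Keep these sets fixed. Following the idea of [13], define
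$$\tilde z_i=\Big(x_i,\;p_i-J\sum_{j\in F(i)}G(\tilde z_j)\Big),$$
recursively in decreasing order of $A(z_i(s))$. Since $G$ is bounded, $\tilde A_i:=A(\tilde z_i)\asymp A(z_i)$, with constants independent of $K$.

The identity $dG\cdot X=x$ cancels the force of each fast neighbor. We obtain $\dot{\tilde z}_i=X(\tilde z_i)+E_i$, where
$$E_i=\Big(J\sum_{j\in F(i)}G(\tilde z_j),\;\;f_i+J\sum_{j=i\pm1,\ j\notin F(i)}x_j-J\sum_{j\in F(i)}dG(\tilde z_j)\cdot E_j\Big).\tag{11}$$

Suppose that each $\tilde A_i$ stays within a factor two of its value at time $s$. Then $\tilde A_j\ge cK$ for $j\in F(i)$, and $\tilde A_j\le CK\tilde A_i$ for the other neighbors. With $e=\max_i\tilde A_in(E_i)$, (9) and (11) give
$$e\le CK\eta^2+(C/K)e .$$

Now differentiate (11) along a tangent vector $\tilde\zeta$, and call the result $\delta E_i$. Put
$$v_i=q(\tilde\zeta_i)^{1/2},\qquad v=\max_i\varpi_iv_i,\qquad e'=\max_i\varpi_i\tilde A_in(\delta E_i).$$
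The terms that occur are $dG\cdot\tilde\zeta_j$, $\xi_j$, $D^2G(E_j,\tilde\zeta_j)$ and $dG\cdot\delta E_j$. By (9),
$$e'\le CK\eta^2v+Cev+(C/K)e' .$$
Fixing $K$ large enough, we conclude that
$$e\le C\eta^2,\qquad e'\le C\eta^2v .\tag{12}$$
In particular $|d\tilde A_i/dt|\le C\eta^2$. By continuity, the assumption on the $\tilde A_i$ therefore holds for $|t-s|\le c/\eta$.

**Step 3: growth on one interval.** Put $u_i=dA(\tilde z_i)\cdot\tilde\zeta_i$. Then
$$\dot u_i=D^2A(E_i,\tilde\zeta_i)+dA\cdot\delta E_i .$$
From (9), (10) and (12),
$$\varpi_i|\dot v_i|\le C\varpi_i|u_i|+C\eta^2v,\qquad\varpi_i|\dot u_i|\le C\eta^2v .$$
Hence $\max_i\varpi_i(v_i+|u_i|/\eta)$ grows by at most a constant factor for $|t-s|\le c/\eta$.

**Step 4: iteration.** We claim that this norm is equivalent to
$$[\![\zeta]\!]=\max_i\varpi_i\big(n_{z_i}(\zeta_i)+\eta^{-1}|dA(z_i)\cdot\zeta_i|\big),$$
which does not involve the sets $F(i)$.

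Let $v_F$ be the maximum of $\varpi_jv_j$ over $j\in\bigcup_iF(i)$. The definition of $\tilde z$ gives
$$\varpi_in(\zeta_i-\tilde\zeta_i)\le CJv_F/\tilde A_i^2 .$$
At sites of that union $\tilde A_i\ge cK$. For $K$ chosen large enough, this first gives $v_F\le C\max_i\varpi_in(\zeta_i)$, and then $v\asymp\max_i\varpi_in(\zeta_i)$. Also $n(z_i-\tilde z_i)\le CJ/\tilde A_i^2$. So (9) gives
$$\varpi_i|dA(z_i)\cdot\zeta_i-u_i|\le C\eta^2v,$$
which proves the claim.

Thus $[\![\zeta]\!]$ and each $A(z_i)$ grow by at most a constant factor on every interval of length $c/\eta$. Iterating, and using
$$c\,\big(\max_iA(z_i)\big)^{-2}|\zeta|_\varpi\le[\![\zeta]\!]\le C\eta^{-1}|\zeta|_\varpi,$$
we obtain both assertions. ∎

### 3.2 The collective part

The last term of (7) is of order one, so it cannot be treated as a small perturbation.

**Proposition 6.** *There is $c_0=c_0(\alpha)>0$ with the following property. Let $\rho$ satisfy (3), and put*
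$$\eta=\sqrt J+1/\rho,\qquad\tau=c_0\eta^{-1}\log\rho .$$
*Outside a negligible event,*
$$\|U(t,s)\|\le\rho^{12/(1-\alpha)}\qquad\text{for all }0\le s\le t\le\tau .$$

*Proof.* We work on $\mathcal G$. Note that $1\le\tau\lesssim\rho$.

**Step 1: reduction to finitely many collective directions.** Choose a point $i_k$ in each arc $I_k$. For $i\in I_k$ and $j\in I_l$, put $\bar w_{ij}=w_{i_ki_l}$, unless the two arcs are equal or adjacent. In that case put $\bar w_{ij}=0$.

By (2), equal or adjacent arcs contribute at most $CB^{\alpha-1}$ to $\sum_j|w_{ij}-\bar w_{ij}|$. By the mean value theorem, an arc $n\ge2$ steps away contributes at most $C\alpha B^{\alpha-1}(n-1)^{-1-\alpha}$. Hence
$$\sum_j|w_{ij}-\bar w_{ij}|\le CB^{\alpha-1}\le C\rho^{-3}.$$

Define
$$\mathcal N\zeta=\Big(0,\ \Big(\sum_j\bar w_{ij}\big(b+3(x_i-x_j)^2\big)\xi_j\Big)_i\Big).$$
By (8), the generator of (7) is the sum of the generator of $U_0$, the operator $\mathcal N$, and a remainder of norm $\lesssim\rho^{-3}$. Let $U_1$ be the fundamental matrix obtained by omitting only $\mathcal N$.

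Lemma 5 applies, and gives $\|U_0(t,s)\|\lesssim\rho\,e^{C_1\eta(t-s)}$. By Gronwall's inequality, the remainder increases the rate by an amount $\lesssim\rho^{-2}$, which is less than $\eta$. Taking $c_0=1/(C_1+1)$, we get
$$\|U_1(t,s)\|\lesssim\rho^2\qquad(0\le s\le t\le\tau).\tag{13}$$

Introduce the $3B$ vectors $g=(x_i^n1_{I_k}(i))_i$, for $n=0,1,2$ and $1\le k\le B$, and the seminorm
$$[\zeta]=\max_{l}\max_{n=0,1,2}\Big|\frac1{|I_l|}\sum_{j\in I_l}x_j^n\xi_j\Big| .$$
Expanding the square shows that $\mathcal N\zeta$ is a combination of the vectors $(0,g)$, with coefficients bounded by $C[\zeta]$. In particular,
$$|\mathcal N\zeta|\lesssim[\zeta]\lesssim|\zeta| .\tag{14}$$

**Step 2: small kicks preserve regularity.** Let $\hat g$ be $g$ minus its mean. Put $\sigma=L^{-2}(B/N)^{1/2}$, and define
$$\Psi_g(x,p)=(x,\,p+\sigma\hat g(x)).$$
If $|x|\le L$, then $\sigma|\hat g|_2\le\sqrt2$. Given $x$, the momentum is Gaussian. The density of the shifted Gaussian with respect to the original one has second moment $e^{\sigma^2|\hat g|_2^2/T}\le e^{2/T}$. By Cauchy–Schwarz,
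$$\mu\{|x|\le L,\ \Psi_gz\notin\mathcal G\}\le e^{1/T}\mu(\mathcal G^c)^{1/2}.$$

Let $\Sigma(z)$ be the set of $s\in[0,\tau]$ such that $\Psi_g\Phi_sz\notin\mathcal G$ for some $g$. Invariance of $\mu$, Fubini's theorem and Markov's inequality show that $\Sigma$ has Lebesgue measure at most $1/N$, outside a negligible event. Fix an orbit in $\mathcal G$ with this property.

**Step 3: the collective response is small.** Put $M=B\rho^8$. Assume that
$$\|U(t,s)\|\le M\qquad(0\le s\le t\le t_*)\tag{15}$$
for some $t_*\le\tau$. The choice of $\kappa$ ensures that
$$\sigma\tau M^3\lesssim N^{-1/2}B^{7/2}\rho^{25}\le CN^{-9/160}.\tag{16}$$

Take $s\in[0,t_*]\setminus\Sigma$. For $s\le t\le t_*$, compare the two orbits through
$$D(t)=\Phi_{t-s}\Psi_g\Phi_sz-\Phi_tz .$$
Both are regular, so the second derivative of the force between them has norm $\lesssim1$. Duhamel's formula gives
$$|D(t)-\sigma U(t,s)(0,\hat g)|\lesssim M\int_s^t|D(t')|^2dt' .$$
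By (16) and continuity,
$$|D(t)|\lesssim\sigma M,\qquad|D(t)-\sigma U(t,s)(0,\hat g)|\le\sigma .\tag{17}$$

Both orbits satisfy (4). Their averages of $x$, $x^2$ and $x^3$ over any arc therefore differ by $\lesssim\sigma$. Taylor expansion of these averages gives
$$[D(t)]\lesssim\sigma+|D(t)|^2\lesssim\sigma .$$
Dividing by $\sigma$ and using (17), we find $[U(t,s)(0,\hat g)]\lesssim1$. The constant part of $g$ evolves freely, since $U(t,s)(0,\mathbf 1)=((t-s)\mathbf 1,\mathbf 1)$. Therefore
$$[U(t,s)(0,g)]\lesssim\rho .\tag{18}$$

**Step 4: closing the estimate.** Use the identity
$$U(t,s)=U_1(t,s)+\int_s^tU_1(t,t')\,\mathcal N(t')\,U(t',s)\,dt' .$$
With (13), (14) and (18), it gives $|U(t,s)(0,g)|\lesssim\rho^4$ for $s\notin\Sigma$. Summing over the vectors $g$,
$$\|U(t,s)\mathcal N(s)\|\lesssim B\rho^4\qquad(s\notin\Sigma).$$
For $s\in\Sigma$, the same norm is $\lesssim M$ by (15).

Now use Duhamel's formula in the other order:
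$$U(t,s)=U_1(t,s)+\int_s^tU(t,t')\,\mathcal N(t')\,U_1(t',s)\,dt' .$$
For all $0\le s\le t\le t_*$ it gives
$$\|U(t,s)\|\lesssim\rho^2+B\rho^7+M\rho^2/N .$$
By (3), this implies $\|U(t,s)\|\le M/2$ for large $N$. By continuity, (15) holds with $t_*=\tau$. Finally, $M\le\rho^{12/(1-\alpha)}$. ∎

## 4 Applications to two Lyapunov exponents

### 4.1 The maximal Lyapunov exponent

*Proof of Theorem 1.* Take $\rho=N^\kappa$ in Proposition 6, so that $\eta=\sqrt J+N^{-\kappa}$. Outside a negligible event $\mathcal B$,
$$\tau^{-1}\log\|U(\tau,0)\|\le C_2\eta,\qquad C_2=\frac{12}{c_0(1-\alpha)} .$$
On every orbit the left side is at most $C(1+H)$, because $\sum x_i^4\le CH$. The second moment of $H$ is polynomially bounded in $N$.

The exponent $\lambda$ does not depend on the choice of norm, and the set $S=\{\lambda>2C_2\eta\}$ is invariant. Subadditivity and Birkhoff's theorem give
$$2C_2\eta\,\mu(S)\le\int_S\lambda\,d\mu\le\frac1\tau\int_S\log\|U(\tau,0)\|\,d\mu\le C_2\eta\,\mu(S)+C\int_{\mathcal B}(1+H)\,d\mu .$$
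The last integral is $O(N^{-k})$ for every $k$, and $\eta\ge N^{-\kappa}$. Thus $S$ is negligible. Restoring the units multiplies $\lambda$ by $\omega$ and proves the theorem. ∎

*Proof of Corollary 2.* We use the original units. Let $n=N-1$ and $E=N\varepsilon$, and let $\operatorname{vol}(E)$ be the volume of $\{H\le E\}$ in $\Gamma$. Since $H$ is convex, $\log\operatorname{vol}$ is concave by the Brunn–Minkowski inequality. Dilating $x$ and $p$ gives
$$y^{3n/4}\le\frac{\operatorname{vol}(yE)}{\operatorname{vol}(E)}\le y^n\qquad(y\ge1).$$
Define $1/T$ as the right derivative of $\log\operatorname{vol}$ at $E$. Then $3n/(4E)\le1/T\le n/E$. Hence $\varepsilon\le T\le2\varepsilon$, and $\theta=1$.

The function $\operatorname{vol}(E')e^{-E'/T}$ is maximal at $E'=E$. At $E'=yE$ with $y\ge4$, it is at most its maximum times $y^ne^{-3n(y-1)/4}$. The partition function therefore satisfies
$$\frac1T\int_0^\infty\operatorname{vol}(E')e^{-E'/T}dE'\le CN\operatorname{vol}(E)e^{-E/T}.$$
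So the uniform probability on $\{H\le E\}$ is bounded by $CN\mu$. Apply Theorem 1 with $k+2$ in place of $k$. ∎

### 4.2 Finite-time exponents

*Proof of Theorem 3.* We return to the reduced units and write $t=t_N$. Every fixed power of $L$ is $e^{o(t)}$, and every power of $e^t$ is $N^{o(1)}$.

**Upper bounds.** If $J>0$, choose $\rho=\exp(2\sqrt J\,t/c_0)$. Then (3) holds and $\tau\ge t$. Proposition 6 gives, outside a negligible event,
$$\|U(s',s)\|\le e^{C\sqrt J\,t}\qquad(0\le s\le s'\le t).\tag{19}$$
If $J=0$, choose $\log\log N\ll\log\rho\ll t$. Again $\tau\ge t$, and the bound is $e^{o(t)}$.

To pass to the Euclidean norm, use $\|U\|_2^2\le\|U\|\,\|U^{\mathsf T}\|$. Symplecticity gives $\|U^{\mathsf T}\|=\|U^{-1}\|$, and by time reversal $\|U(t,0)^{-1}\|$ has the same law as $\|U(t,0)\|$. Since also $\|U\|_2\ge1$, this proves the upper bound and the assertion for $J=0$.

For the lower bound, let $J>0$. We show that some short arc of the ring starts close to an unstable wave.

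**Step 1: an unstable wave.** We use the modulational instability of the staggered mode, familiar from [16]. For $f=0$, equation (6) has the solution
$$x_i^*(s)=(-1)^i\operatorname{cn}(\Omega s,k),\qquad\Omega^2=a+2J+1,\qquad k^2=\frac1{2\Omega^2}.$$
Choose $Q\in(2\pi/N)\mathbb Z$ such that $\chi=2J(1-\cos Q)\in[J/2,J]$. The perturbation $\xi_i^*=(-1)^i\cos(Qi)\varphi(s)$ leads, in the variable $u=\Omega s$, to the Lamé equation
$$\varphi_{uu}+(\mathcal E-6k^2\operatorname{sn}^2u)\varphi=0,\qquad\mathcal E=1+4k^2-2k^2\chi .$$

Its first instability interval is $(1+k^2,1+4k^2)$, with edge eigenfunctions $\operatorname{cn}\operatorname{dn}$ and $\operatorname{sn}\operatorname{dn}$. At an edge of an open instability interval, the Floquet discriminant has nonzero derivative; see [17] for these facts. Here $0<\chi\le1$, and $k$ lies in a compact subset of $(0,1)$. So the absolute value of the discriminant is at least $2+c\chi$.

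There is therefore a real Floquet solution $\zeta^*$ with $|\zeta^*(0)|=1$ and
$$|\zeta_0^*(t)|\ge c\,e^{\Lambda t},\qquad\Lambda\ge c\sqrt J,\qquad|\zeta^*(s)|\le Ce^{Cs}.\tag{20}$$

**Step 2: the wave occurs somewhere.** Let $\ell=\lceil K_1t\rceil$, with a constant $K_1$ to be fixed below. Choose $n=\lfloor N^{1/4}\rfloor$ disjoint, nonadjacent arcs $D_1,\dots,D_n$ of length $2\ell+1$, with even centers. Call their union $D$.

Let $\hat z$ be obtained from $z$ by subtracting the mean position and the mean momentum of the sites outside $D$. This is a linear change of coordinates on $\Gamma$, in which the $\hat z_i$, $i\in D$, vary freely. When $|z|\le L$, we have $|\hat z-z|\le N^{-1/2}$. Moreover,
$$H=V(\hat x)+\frac12|\hat p|_2^2-\frac1{2N}\Big(\sum_{i\in D}\hat p_i\Big)^2,$$
and the last term is $o(1)$ when $|\hat z|\le2L$.

Call an arc *prepared* if $|\hat z_i-z_i^*(0)|\le2^{-\ell}$ at all its sites. Let $\mathcal A$ be the event that no arc is prepared. Let $\mathcal A_j$ be the part of $\mathcal A$ where $|\hat z|\le2L$ and
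$$\sum_{i\text{ adjacent to }D_j}\hat x_i^2+\sum_{i\in D_j}(W\hat x^4)_i\le\ell^2 .$$
Lemma 4 and Markov's inequality give $\mu(\mathcal A_j)\ge\mu(\mathcal A)-o(1)$, uniformly in $j$.

Start from a point of $\mathcal A_j$, and replace its coordinates in $D_j$ by any prepared values. The removed kinetic and pair energies are nonnegative, so $H$ increases by at most $C\ell^2$. The new point belongs to the event $\mathcal A'_j$ that $D_j$ is the only prepared arc. Comparing volumes in the coordinates of $D_j$ gives
$$\mu(\mathcal A_j')\ge e^{-C_\theta\ell^2}\Big(\frac{2^{-\ell}}{2L}\Big)^{4\ell+2}\mu(\mathcal A_j)\ge e^{-C'_\theta\ell^2}\mu(\mathcal A_j).$$
The events $\mathcal A'_j$ are disjoint. Since $\ell^2=o(\log N)$,
$$\mu(\mathcal A)\le o(1)+e^{C'_\theta\ell^2}/n\longrightarrow0 .$$

**Step 3: the instability persists in the full system.** Take an orbit in $\mathcal G$ that satisfies (19) and has a prepared arc. Label the center of that arc $0$, and use the weights $\varpi_i=2^{-r_{i0}}$. Then $|z(0)-z^*(0)|_\varpi\lesssim2^{-\ell}$.

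In (6), interpolate linearly between the data $(z^*(0),0)$ and $(z(0),f)$. Lemma 5, with $\eta=1$, applies to every interpolating solution. Differentiating in the interpolation parameter and using (8), we get
$$|z(s)-z^*(s)|_\varpi\lesssim e^{Ct}2^{-\ell}\qquad(0\le s\le t).$$

Let $\zeta$ equal $\zeta^*(0)$ on the prepared arc and zero elsewhere. The local variational equations along $z$ and $z^*$ differ by the diagonal coefficients $3(x_i^2-x_i^{*2})$. Duhamel's formula, Lemma 5 and (20) give
$$|U_0(t,0)\zeta-\zeta^*(t)|_\varpi\lesssim e^{Ct}2^{-\ell}.$$
The constant $C$ does not depend on $K_1$. Fix $K_1$ so large that this error is $o(1)$.

It remains to restore the last two terms of (7). Lemma 5 with the weights $2^{r_{i0}}$ gives
$$\sum_i|(U_0(s,0)\zeta)_i|\lesssim2^\ell e^{Ct}=N^{o(1)}.$$
By (2) and (8), every matrix entry of the omitted terms is $\lesssim N^{-(1-\alpha)/2}$. Duhamel's formula and (19) therefore give
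$$|U(t,0)\zeta-U_0(t,0)\zeta|\le N^{-(1-\alpha)/2+o(1)}.$$

Evaluating at site $0$, we find $|U(t,0)\zeta|_2\ge ce^{\Lambda t}-o(1)$, whereas $|\zeta|_2\le C\sqrt\ell$. Hence $\lambda(t)\ge\Lambda-o(1)$, which proves the lower bound. ∎

## 5 Conclusions

For $\alpha<1$, the level of chaos that can remain in the thermodynamic limit is limited by the nearest neighbor springs alone. Theorem 1 bounds it by $C\sqrt J$ at every temperature. At high temperature, the part of the bound that depends on the energy decays as a power of $N$. It is smaller than the first part once $N\ge(\beta T/J^2)^{1/(4\kappa)}$.

For the ring at equilibrium, growth laws such as $\varepsilon^{0.135}$ [1] or $\varepsilon^{0.05}$ [7] thus cannot describe the high energy behavior of the thermodynamic limit. When all forces are long ranged, the theorem proves the power-law suppression of chaos. Theorem 3 shows that the term $\sqrt J$ cannot be removed from the finite-time estimate.

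Several questions remain open. Theorem 3 is driven by rare regions and concerns slowly growing times. It does **not** prove that the infinite-time exponent stays positive when $J>0$, although the simulations of [7] suggest this. The exponent $\kappa$ is not optimized and is far below the values measured in [8, 9]. Finally, the proofs concern periodic boundary conditions and equilibrium ensembles. They do not cover fixed ends, the special initial data used in [1], or the borderline case $\alpha=1$.
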